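\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\m}{\mathfrak m}
\newcommand{\dX}{\mathsf d}
\newcommand{\nn}{\mathsf n}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\TV}{\mathcal{TV}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}
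\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[ROF from RCD spaces into CAT(0) spaces]{Sharp Lipschitz estimates for the ROF model\\ from RCD spaces into CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabezas-Rivas, Moll and Pallard\'o-Juli\`a proved that the Rudin--Osher--Fatemi (ROF) model preserves the Lipschitz continuity of maps from a smooth compact surface into a small ball of a non-positively curved manifold. We remove the restriction on the dimension and the smoothness of both spaces. If the domain is a compact $\RCD(K,N)$ space and the target is any complete $\CAT(0)$ space, then the minimizer $u$ with datum $f$ and fidelity parameter $\lambda$ satisfies $\|du\|_q\le\|(|df|-K/\lambda)_+\|_q$ for all $2\le q\le\infty$. The constant $K$ is optimal, and the estimate fails if either curvature hypothesis is dropped. We also obtain global and local Lipschitz regularity on compact manifolds of any dimension with non-convex boundary, and a Lipschitz estimate for the total variation flow.
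\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Denoising with singular domains and targets}
Let $(X,\dX,\m)$ be a metric measure space and $(Y,d_Y)$ a metric space. Given a datum $f\colon X\to Y$ and $\lambda>0$, the ROF model \cite{ROF} replaces $f$ by a minimizer of
\begin{equation}\label{eq:E}
\cE(u):=\TV(u)+\frac12\int_X\lambda\,d_Y^2(u,f)\,d\m .
\end{equation}
The total variation $\TV$ is the relaxation of $\int|du|\,d\m$. For maps between Riemannian manifolds $|du|$ is the Hilbert--Schmidt norm of the differential; the general definition is in Section~\ref{sec:sobolev}. We write $\|du\|_q$ for the $L^q$ norm of $|du|$.

Cabezas-Rivas, Moll and Pallard\'o-Juli\`a \cite[Theorem 1.1]{CMP} proved that the minimizer is unique, and is Lipschitz whenever $f$ is, under the following hypotheses: $X$ is a smooth compact surface with smooth boundary, $Y$ is a smooth manifold, and $f$ takes values in a non-positively curved ball of radius less than half the injectivity radius. Their proof differentiates a regularized system, whose solutions are first shown to be smooth by two-dimensional arguments.

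The conclusion involves only distances, so it is natural to ask whether curvature bounds alone imply it. We show that they do. Our domains are compact $\RCD(K,N)$ spaces, that is, spaces with Ricci curvature at least $K$ and dimension at most $N$ in the synthetic sense. They include closed manifolds of any dimension, convex bodies such as rectangles and cubes, and convex polyhedral surfaces. Our targets are complete $\CAT(0)$ spaces. They include Hadamard manifolds, Hilbert spaces, trees and Euclidean buildings.

\begin{thm}\label{thm:main}
Let $X$ be a compact $\RCD(K,N)$ space with $K\in\R$ and $N<\infty$. Let $Y$ be a complete $\CAT(0)$ space, $\lambda>0$ and $f\in L^2(X;Y)$.
\begin{enumerate}
\item[(a)] $\cE$ is geodesically convex and has a unique minimizer $u$. It takes values in every closed convex set that contains the values of $f$.
\item[(b)] If $f$ is Lipschitz, then so is $u$, and
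\begin{equation}\label{eq:main}
\Lip(u)\le\|du\|_\infty\le\Big(\|df\|_\infty-\frac K\lambda\Big)_+ .
\end{equation}
\item[(c)] If $2\le q<\infty$ and $f\in W^{1,2}(X;Y)$ has $|df|\in L^q$, then $u\in W^{1,2}(X;Y)$ and
\[
\|du\|_q\le\big\|\big(|df|-K/\lambda\big)_+\big\|_q .
\]
\end{enumerate}
\end{thm}

These estimates depend neither on $N$ nor on $Y$. A manifold with non-convex boundary is not an $\RCD$ space, but a weighted form of Theorem~\ref{thm:main} covers it and also gives a local statement.

\begin{thm}\label{thm:smooth}
Let $M$ be a compact connected Riemannian manifold of any dimension, with smooth and possibly empty boundary. Let $Y$ be a complete $\CAT(0)$ space and let $f\in L^2(M;Y)$ have range of diameter $\Theta<\infty$. Then $\cE$ has a unique minimizer $u$. Let $U'\Subset U$ be relatively open subsets of $M$, where $U'=U=M$ is allowed, and let $2\le q\le\infty$. If $f\in W^{1,2}(U;Y)$, then $u\in W^{1,2}(U';Y)$ and
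\[
\|du\|_{L^q(U')}\le C\big(\|df\|_{L^q(U)}+\Theta+\lambda^{-1}\big),\qquad C=C(M,U,U').
\]
In particular $u$ is locally Lipschitz, up to the boundary, wherever $f$ is.
\end{thm}

Since \eqref{eq:main} loses no multiplicative constant, it can be iterated.

\begin{cor}\label{cor:flow}
Let $X$ and $Y$ be as in Theorem~\ref{thm:main}, and let $(u_t)_{t\ge0}$ be the gradient flow of $\TV$ in $L^2(X;Y)$ starting from a Lipschitz map $f$. Then $\Lip(u_t)\le\|du_t\|_\infty\le(\|df\|_\infty-Kt)_+$ for all $t\ge0$.
\end{cor}

The estimate \eqref{eq:main} detects both curvature hypotheses.

\begin{thm}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item[(a)] Let $M$ be a compact Riemannian manifold. If \eqref{eq:main} holds for $X=M$, $Y=\R$, all Lipschitz $f$ and all $\lambda>0$, then $\Ric\ge K$.
\item[(b)] Let $Y$ be a complete Riemannian manifold with a positive sectional curvature at some point. There is a smooth map $f$ from the closed unit disc to $Y$, with arbitrarily small range, such that for all large $\lambda$ no minimizer satisfies $\|du\|_\infty\le\|df\|_\infty$.
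\item[(c)] There is a compact surface with a Lipschitz metric, smooth away from a closed curve, on which, for every $\lambda>0$, some smooth real datum has a discontinuous minimizer.
\end{enumerate}
\end{thm}

\subsection{Comparison with the literature}
For real data on Euclidean domains, the inheritance of continuity and of Lipschitz bounds is due to Caselles, Chambolle and Novaga \cite{CCN}, Mercier \cite{Mer} and Porretta \cite{Por}. For vector data the level set and comparison methods are not available; see the discussion in \cite{CL}. The closest result to ours is \cite{CMP}. The closed ball considered there is a $\CAT(0)$ space and contains the values of the minimizer \cite[Proposition 5.1]{CMP}, and on maps into it the total variation of \cite{CMP} is the relaxation used here \cite[Theorem 3.1]{CMP}. Hence Theorem~\ref{thm:smooth} contains the regularity statements of \cite[Theorem 1.1 and Corollary 1.2]{CMP}. For smooth domains and targets, Lipschitz solutions of the total variation flow were constructed by Giacomelli, \L asica and Moll \cite{GLM}. Total variation regularization with $\CAT(0)$ targets has been studied for discrete data \cite{WDS} and in one variable \cite{LM}.

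For the quadratic energy, Lipschitz regularity of harmonic maps into $\CAT(0)$ spaces was proved by Korevaar and Schoen \cite{KS} on manifolds, by Zhang and Zhu \cite{ZZ} on Alexandrov spaces, and by Gigli \cite{Gig23} and Mondino and Semola \cite{MS} on $\RCD(K,N)$ spaces. Recent developments include \cite{Gen,HZZ,HW}. Real-valued equations of $p$-Laplace type with $p>1$ on $\RCD$ spaces are treated in \cite{BV,SV}. The total variation is more degenerate than these problems: without the fidelity term its local minimizers can jump.

We do not treat H\"older data, exponents $q<2$, local estimates on $\RCD$ spaces, or regularity for positively curved targets. Theorem~\ref{thm:sharp}(b) rules out only the estimate \eqref{eq:main} for such targets.

\subsection{Strategy of the proof}
For a smooth solution with $du\ne0$, put $r=|du|$ and $Z=du/r$. The Bernstein computation behind \cite{Por,CMP} gives
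\[
\dive\big((I-Z^\top Z)\nabla r\big)\ge r\big(\lambda(r-|df|)+K\big),
\]
and \eqref{eq:main} follows at a maximum of $r$. In our setting neither $Z$ nor second derivatives of $u$ are available. We prove instead a weak inequality in which the term $Z\nabla\psi\cdot Z\nabla r$ is replaced by $|\nabla\psi||\nabla r|$. Nothing is lost when the test function $\psi$ is an increasing function of $r$.

To obtain it we use only the variations that push $u(x)$ towards a fixed point of $Y$. We take this point to be $u(y)$ and average in $y$ against the heat kernel. Mixed derivatives of $d_Y^2(u(x),u(y))$ then appear. They are controlled on the target by Reshetnyak's quadrilateral inequality, and on the domain by the heat kernel on $1$-forms, which plays the role of parallel transport. Two-point arguments go back to \cite{KS,ZZ}, averaging by kernels and barycenters to \cite{Jost,Stu05}, and the estimate for the kernel on $1$-forms is due to Braun \cite{Bra}.

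\subsection{Structure of the paper}
Section~\ref{sec:background} fixes the setting. Section~\ref{sec:heat} expresses $|du|$ through the heat kernel, and Section~\ref{sec:exist} proves existence and uniqueness. In Section~\ref{sec:approx} we derive the two-point inequality for a regularized functional. Theorems~\ref{thm:main} and~\ref{thm:smooth} and Corollary~\ref{cor:flow} are proved in Section~\ref{sec:lip}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Notation and background}\label{sec:background}

\subsection{The domain}
Let $X$ be a compact $\RCD(K,N)$ space with $\supp\m=X$, not reduced to a point. Unmarked integrals are taken with respect to $\m$, and double integrals with respect to $\m\otimes\m$ in the variables $(x,y)$. We use only the following four properties.

\smallskip\noindent\textbf{(X1)} The cotangent module has constant dimension $n\le N$ \cite{BS}. After fixing a measurable orthonormal frame, each $g$ in the separable Hilbert space $W^{1,2}(X)$ has a gradient $\nabla g\in L^2(X;\R^n)$. The operator $\nabla$ is linear, closed and local, and obeys the Leibniz and chain rules \cite{Gig18}. If $|\nabla g|\le L$, then $g$ has an $L$-Lipschitz representative \cite{AGS}.

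\smallskip\noindent\textbf{(X2)} The heat semigroup $P_t=e^{t\Delta}$ has a symmetric Markov kernel $p_t(x,y)$. For $t$ in a compact subset of $(0,\infty)$, the quantities $p_t$, $\Lip p_t(\cdot,y)$ and $\partial_tp_t=\Delta_xp_t$ are bounded. Moreover
\begin{equation}\label{eq:moment}
\int p_t(x,y)\,\dX^4(x,y)\,d\m(y)\le Ct^2\qquad(0<t\le1).
\end{equation}
These are consequences of the Gaussian bounds in \cite{JLZ}. In particular $P_t$ maps $L^1(X)$ into the class $\cD$ of Lipschitz functions with bounded Laplacian.

\smallskip\noindent\textbf{(X3)} The measure is doubling and supports a Poincar\'e inequality \cite{Raj}. Thus, if $g\in W^{1,2}(X)$ and $|\nabla g|\le r$, then outside a null set
\[
|g(x)-g(y)|\le C\,\dX(x,y)\big(\mathsf M(x)+\mathsf M(y)\big),
\]
where $\mathsf M^2$ is the maximal function of $r^2$ \cite[Theorem 3.2]{HK}. If $r\in L^4$, then $\mathsf M\in L^4$.

\smallskip\noindent\textbf{(X4)} There are $k\in L^\infty(X)$ and self-adjoint operators $H_t$ on $L^2(X;\R^n)$ such that
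\[
H_t\nabla g=\nabla P_tg,\qquad|H_t\omega|\le P^k_t|\omega|,\qquad\text{where }P_t^k:=e^{t(\Delta-k)},
\]
for all $g\in W^{1,2}(X)$ and $\omega\in L^2(X;\R^n)$. One may take $k\equiv K$. Then $H_t$ is the Hodge heat flow of \cite{Gig18}, and the inequality is the Hess--Schrader--Uhlenbrock inequality proved in \cite{Bra}. From now on $k$ is any function for which (X4) holds.

\begin{rem}\label{rem:weighted}
A compact connected weighted manifold $(M,g,e^{-V}\vol_g)$ with convex boundary is an $\RCD$ space (see \cite{Han}), and (X1)--(X3) are classical for it. Property (X4) holds for every smooth $k$ with $\Ric+\nabla^2V\ge kg$; cf.\ \cite{Shi,Hsu}. Indeed, let $H_t$ be the weighted Hodge heat flow with absolute boundary conditions, which intertwines with the Neumann heat flow. For $\omega_t=H_t\omega$ one has
\[
\tfrac12(\Delta-\partial_t)|\omega_t|^2\ge|\nabla\omega_t|^2+k|\omega_t|^2,\qquad\tfrac12\partial_\nu|\omega_t|^2=-\mathrm{II}(\omega_t,\omega_t)\le0,
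\]
and the maximum principle applies to $(\delta^2+|\omega_t|^2)^{1/2}$ as $\delta\to0$.
\end{rem}

The semigroup $P_t^k$ has a symmetric kernel $0\le p_t^k\le e^{Ct}p_t$, and Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
t^{-1}(P_t-P_t^k)g\to kg\quad\text{in $L^2$ as $t\to0$, for every }g\in L^2(X).
\end{equation}
By (X4) and the Dunford--Pettis theorem, $H_t$ has a bounded matrix kernel $h_t$ (see also \cite{Bra}). Testing with constant vectors on Borel sets shows that almost everywhere
\begin{equation}\label{eq:hbound}
h_t(y,x)=h_t(x,y)^\top,\qquad\|h_t(x,y)\|_{\rm op}\le p_t^k(x,y).
\end{equation}
Fix a bounded, jointly measurable version of $\nabla_xp_t$. For each $t>0$ and a.e.\ $x$,
\begin{equation}\label{eq:ibp}
\int g(y)\,\nabla_xp_t(x,y)\,d\m(y)=\int h_t(x,y)\nabla g(y)\,d\m(y)\qquad\text{for all }g\in W^{1,2}(X).
\end{equation}
The null set does not depend on $g$: both sides equal $\nabla P_tg(x)$ for $g$ in a countable dense set, and both are continuous in $g$.

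\subsection{The target}
Let $Y$ be a complete $\CAT(0)$ space, and let $z_s=(1-s)z_0+sz_1$ denote the geodesic from $z_0$ to $z_1$. Besides triangle comparison we use the inequalities \cite{BH,Bac}
\begin{gather}
d_Y^2(z,z_s)\le(1-s)d_Y^2(z,z_0)+s\,d_Y^2(z,z_1)-s(1-s)d_Y^2(z_0,z_1),\label{eq:cat}\\
d_Y(z_s,z_s')\le(1-s)d_Y(z_0,z_0')+s\,d_Y(z_1,z_1'),\label{eq:busemann}\\
d_Y^2(z_0,z_1')+d_Y^2(z_1,z_0')-d_Y^2(z_0,z_0')-d_Y^2(z_1,z_1')\le2\,d_Y(z_0,z_1)\,d_Y(z_0',z_1').\label{eq:resh}
\end{gather}
The last one is Reshetnyak's inequality. The projection onto a closed convex set is $1$-Lipschitz. The closed convex hull of a separable set is separable and has the same diameter, so we may assume $Y$ separable when dealing with countably many maps. Probability measures on $Y$ with finite first moment have barycenters, and the barycenter is $1$-Lipschitz for the Wasserstein distance $W_1$ \cite[Theorem 6.3]{Stu03}.

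\subsection{Sobolev maps and their energy density}\label{sec:sobolev}
In this subsection $Y$ may be any metric space. The space $L^2(X;Y)$ consists of the Borel maps $u$ with separable range at square integrable distance from a point. We write $d_u(x,y):=d_Y(u(x),u(y))$.

Choose a sequence $\{z_j\}\subset Y$ whose closure contains $u(X)$, and put $\rho_j=d_Y(u,z_j)$. Following \cite{Amb,Res}, we say that $u\in W^{1,2}(X;Y)$ if all $\rho_j$ lie in $W^{1,2}(X)$ and $\sup_j|\nabla\rho_j|\in L^2$. With $\gamma$ a standard Gaussian vector in $\R^n$, we set
\[
\nn_u(x,w):=\sup_j|\nabla\rho_j(x)\cdot w|\quad(w\in\R^n),\qquad|du|^2(x):=\E\,\nn_u(x,\gamma)^2 .
\]
Thus $|du|$ is a quadratic mean of directional derivatives, as in \cite{KS,GT}. Clearly $\sup_j|\nabla\rho_j|\le|du|\le\sqrt n\sup_j|\nabla\rho_j|$. By (X1), a map is Lipschitz exactly when it is Sobolev with $|du|\in L^\infty$, and then $\Lip(u)\le\|du\|_\infty\le\sqrt n\Lip(u)$. Since every matrix of norm at most one is a convex combination of orthogonal matrices,
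\begin{equation}\label{eq:ideal}
\big(\E\,\nn_u(x,T\gamma)^2\big)^{1/2}\le\|T\|_{\rm op}\,|du|(x)\qquad\text{for every }T\in\R^{n\times n}.
\end{equation}

\begin{lemma}\label{lem:chain}
If $u\in W^{1,2}(X;Y)$ and $\varphi\colon Y\to\R$ is $1$-Lipschitz, then $\varphi\circ u\in W^{1,2}(X)$ and $|\nabla(\varphi\circ u)(x)\cdot w|\le\nn_u(x,w)$ for a.e.\ $x$ and all $w$.
\end{lemma}
\begin{proof}
The functions $\min_{j\le J}(\varphi(z_j)+\rho_j)$ decrease to $\varphi\circ u$ and satisfy the bound by locality. They converge weakly in $W^{1,2}$, which preserves the bound for rational $w$, hence for all $w$.
\end{proof}

Consequently the definitions do not depend on $\{z_j\}$, and composition with an $L$-Lipschitz map multiplies $\nn_u$ by at most $L$. A pair of Sobolev maps is Sobolev for the sum metric on the product. If $Y$ is a Riemannian manifold, applying the lemma to the linear coordinates of an isometric embedding gives $\nn_u(x,w)=|du_x(w)|$, so $|du|$ is the Hilbert--Schmidt norm.

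\begin{lemma}\label{lem:lsc}
Let $u_i\in W^{1,2}(X;Y)$ converge to $u$ in $L^2(X;Y)$, and let $|du_i|\rightharpoonup R$ in $L^2(X)$. Then $u\in W^{1,2}(X;Y)$ and $|du|\le R$.
\end{lemma}
\begin{proof}
Take $\{z_j\}$ dense in the union of all the ranges. Then $d_Y(u_i,z_j)\rightharpoonup\rho_j$ in $W^{1,2}(X)$. The function $(v_1,\dots,v_J)\mapsto(\E\max_j|v_j\cdot\gamma|^2)^{1/2}$ is convex. Hence its value at $(\nabla\rho_1,\dots,\nabla\rho_J)$ has integral at most $\int_AR$ over every Borel set $A$. Let $J\to\infty$.
\end{proof}

In particular, along such sequences weighted $L^q$ norms of $|du|$ are lower semicontinuous, and so is $\int F(|du|)$ for convex nondecreasing $F$. The definitions and both lemmas apply equally on open subsets of a Riemannian manifold with boundary.

\section{The energy density and the heat kernel}\label{sec:heat}

\subsection{Mixed derivatives of the squared distance}
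Let $Y$ be a separable complete $\CAT(0)$ space and $u\in W^{1,2}(X;Y)$. For $z\in Y$ put $\rho_z=d_Y(u,z)$.

\begin{lemma}\label{lem:Lambda}
There is a Borel map $\Lambda\colon X\times Y\to\R^n$ such that $\Lambda(\cdot,z)=\rho_z\nabla\rho_z$ a.e.\ for every $z$, and such that for a.e.\ $x$ and all $z,z',w$,
\begin{equation}\label{eq:Lambda}
|(\Lambda(x,z)-\Lambda(x,z'))\cdot w|\le d_Y(z,z')\,\nn_u(x,w),\qquad|\Lambda(x,z)|\le d_Y(u(x),z)\,|du|(x).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:resh}, the function $\frac12d_Y^2(\cdot,z)-\frac12d_Y^2(\cdot,z')$ is $d_Y(z,z')$-Lipschitz on $Y$. By locality and the chain rule, its composition with $u$ has gradient $\rho_z\nabla\rho_z-\rho_{z'}\nabla\rho_{z'}$. Lemma~\ref{lem:chain} therefore gives \eqref{eq:Lambda} for each fixed pair $z,z'$. Define $\Lambda(x,\cdot)$ on a countable dense set and extend it by continuity.
\end{proof}

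\begin{lemma}\label{lem:trace}
Let $r=|du|$, let $t>0$, and let $\psi\ge0$ be Lipschitz. For a.e.\ $x$,
\[
\int\psi(y)\,\nabla_xp_t\cdot\Lambda(x,u(y))\,d\m(y)\ge-r(x)P_t^k(\psi r)(x)+\int\Lambda(x,u(y))\cdot h_t(x,y)\nabla\psi(y)\,d\m(y).
\]
\end{lemma}
\begin{proof}
Fix $x$ for which \eqref{eq:ibp} and \eqref{eq:Lambda} hold, and \eqref{eq:hbound} holds for a.e.\ $y$. Put $g=\Lambda(x,u(\cdot))$. By \eqref{eq:Lambda} and Lemma~\ref{lem:chain}, the components of $g$ are in $W^{1,2}(X)$, and
\[
|\nabla(g\cdot w)(y)\cdot w'|\le\nn_u(x,w)\,\nn_u(y,w')\qquad\text{for a.e.\ $y$ and all }w,w'.
\]
Apply \eqref{eq:ibp} to $\psi g_i$, take the $i$-th component, and sum over $i$. The left-hand side of the claim becomes
\[
\int\psi\sum_i(h_t\nabla g_i)_i\,d\m(y)+\int g\cdot h_t\nabla\psi\,d\m(y).
\]
By the Cauchy--Schwarz inequality, \eqref{eq:ideal} and \eqref{eq:hbound},
\[
\Big|\sum_i(h_t\nabla g_i)_i\Big|=\big|\E\big[\nabla(g\cdot\gamma)\cdot h_t^\top\gamma\big]\big|\le\E\big[\nn_u(x,\gamma)\,\nn_u(y,h_t^\top\gamma)\big]\le r(x)r(y)p_t^k(x,y).\qedhere
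\]
\end{proof}

\subsection{Approximate energy densities}
For $u\in L^2(X;Y)$ set
\[
e_t[u](x):=\frac1{2t}\int p_t(x,y)\,d_u^2(x,y)\,d\m(y),\qquad I_u(t):=t\int e_t[u].
\]
Then $I_u(t)\to0$ as $t\to0$. This follows from the strong continuity of $P_t$ if $u$ takes finitely many values, and by density in general. For real $g\in L^2$ one has $\int e_t[g]=t^{-1}\int g(g-P_tg)$. By the spectral theorem this increases to $\int|\nabla g|^2$ as $t\downarrow0$, and it stays bounded only if $g\in W^{1,2}(X)$.

Limits like the following one appear in \cite{Gig23,MS}. We give a direct proof.

\begin{prop}\label{prop:density}
If $u\in W^{1,2}(X;Y)$, then $e_t[u]\to|du|^2$ in $L^1(X)$ as $t\to0$. If $|du|\in L^4$, the convergence also holds weakly in $L^2(X)$.
\end{prop}
\begin{proof}
\emph{Step 1. Upper bound.} We integrate by parts in $x$, truncating $\rho_z$ if it is unbounded, and use Lemma~\ref{lem:trace} with $\psi=1$:
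\[
I_u'(t)=-\iint\nabla_xp_t\cdot\Lambda(x,u(y))\le\int|du|\,P_t^k|du|\le e^{Ct}\int|du|^2 .
\]
Since $I_u(0+)=0$, we get $\limsup_{t\to0}\int e_t[u]\le\int|du|^2$.

\emph{Step 2. A central limit theorem.} We claim that for real $g\in W^{1,2}(X)$,
\begin{equation}\label{eq:clt}
\int p_t(x,y)\,e^{i(g(y)-g(x))/\sqrt{2t}}\,d\m(y)\longrightarrow e^{-|\nabla g(x)|^2/2}\qquad\text{in }L^2(X).
\end{equation}
As $\int e_t[g]\le\int|\nabla g|^2$, both sides depend continuously on $g\in W^{1,2}$, uniformly in $t$. So we may assume $g\in\cD$. Put $\chi=e^{ig/\sqrt{2t}}$. The operators $v\mapsto\bar\chi P_{st}(\chi v)$, $s\ge0$, form a contraction semigroup on $L^2$. On the domain of $\Delta$ its generator is
\[
v\mapsto t\Delta v+i\sqrt{2t}\,\nabla g\cdot\nabla v+\big(i\sqrt{t/2}\,\Delta g-\tfrac12|\nabla g|^2\big)v .
\]
As $t\to0$ this converges to the bounded operator $v\mapsto-\frac12|\nabla g|^2v$ on a dense subspace. By the Trotter--Kato theorem \cite[Theorem III.4.8]{EN} the semigroups converge strongly. Taking $s=1$ and $v=1$ gives \eqref{eq:clt}.

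\emph{Step 3. Lower bound.} Let $\rho=(\rho_1,\dots,\rho_J)$, and let $\Phi\in C_c^\infty(\R^J)$ satisfy $0\le\Phi(\xi)\le\max_j\xi_j^2$. By \eqref{eq:clt} for $g=\xi\cdot\rho$ and Fourier inversion,
\[
e_t[u](x)\ge\int p_t\,\Phi\Big(\frac{\rho(y)-\rho(x)}{\sqrt{2t}}\Big)d\m(y)\longrightarrow\E\,\Phi\big(\nabla\rho_1(x)\cdot\gamma,\dots,\nabla\rho_J(x)\cdot\gamma\big)\quad\text{in }L^2 .
\]
By the choice of $J$ and $\Phi$, the limit can be made arbitrarily close to $|du|^2$ in $L^1$. Hence $(|du|^2-e_t[u])_+\to0$ in $L^1$. Together with Step 1 this proves the $L^1$ convergence.

\emph{Step 4.} If $|du|\in L^4$, apply (X3) to every $\rho_j$ with $r=|du|$. With \eqref{eq:moment} this gives $\int e_t[u]^2\le(2t)^{-2}\iint p_td_u^4\le C\int\mathsf M^4<\infty$, which implies the last assertion.
\end{proof}

By polarization, for $g,g'\in W^{1,2}(X)$,
\begin{equation}\label{eq:polar}
\frac1{2t}\int p_t(x,y)\,(g(x)-g(y))(g'(x)-g'(y))\,d\m(y)\to\nabla g\cdot\nabla g'\quad\text{in }L^1 .
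\end{equation}
Also $e_t[u]^{1/2}\to|du|$ in $L^2$. So for Sobolev maps $u,v$ into possibly different $\CAT(0)$ spaces and bounded $\zeta\ge0$,
\begin{equation}\label{eq:CS}
\frac1{2t}\iint\zeta(x)\,p_t\,d_ud_v\le\int\zeta\sqrt{e_t[u]\,e_t[v]}\to\int\zeta\,|du|\,|dv| .
\end{equation}

\subsection{Mollification by barycenters}
For $u\in L^2(X;Y)$ and $s>0$, let $\cB_su(x)$ be the barycenter of the image of $p_s(x,\cdot)\m$ under $u$.

\begin{lemma}\label{lem:moll}
The map $\cB_su$ is Lipschitz, $d_Y(\cB_su,\cB_sv)\le P_sd_Y(u,v)$, and $\cB_su\to u$ in $L^2$ as $s\to0$. If $u\in W^{1,2}(X;Y)$, then $|d\cB_su|\le P_s^k|du|$.
\end{lemma}
\begin{proof}
The $W_1$ contraction gives the second assertion. It also gives $d_Y(\cB_su(x),u(x))\le\int p_sd_u\,d\m(y)$, hence the third.

Let $\{\varphi_i\}$ be dense, for pointwise convergence, in the set of $1$-Lipschitz functions on $Y$ that vanish at a base point. Put $g_i=P_s(\varphi_i\circ u)$. By (X2), $g=(g_i)_i$ is a Lipschitz map from $X$ to $\ell^\infty$. Kantorovich duality gives $d_Y(\cB_su(x),\cB_su(x'))\le\|g(x)-g(x')\|_{\ell^\infty}$. Thus $\cB_su$ is the composition of $g$ with a $1$-Lipschitz map, and is Lipschitz.

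For $\xi\in\ell^\infty$, the function $\|g-\xi\|_{\ell^\infty}$ is the increasing limit of $\max_{i\le J}|g_i-\xi_i|$. As in Lemma~\ref{lem:chain}, this implies $\nn_g(x,w)\le\sup_i|\nabla g_i(x)\cdot w|$. If $u$ is Sobolev, then (X4) and Lemma~\ref{lem:chain} yield
\[
\nn_{\cB_su}(x,w)\le\sup_i|\nabla g_i(x)\cdot w|\le\int\nn_u\big(y,h_s(x,y)^\top w\big)\,d\m(y).
\]
Take $w=\gamma$ and use Minkowski's inequality, \eqref{eq:ideal} and \eqref{eq:hbound}.
\end{proof}

\section{Geodesic convexity, existence and uniqueness}\label{sec:exist}

For $u\in L^2(X;Y)$ we define
\[
\TV(u):=\inf\Big\{\liminf_{i\to\infty}\int|du_i|\;:\;u_i\in W^{1,2}(X;Y),\ u_i\to u\text{ in }L^2(X;Y)\Big\}.
\]
The space $L^2(X;Y)$ is complete and $\CAT(0)$, and its geodesics are given by pointwise interpolation. From here until the end of Section~\ref{sec:limit}, the coefficient $\lambda$ in \eqref{eq:E} may be any positive Lipschitz function on $X$.

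\begin{prop}\label{prop:TV}
$\TV$ is lower semicontinuous and geodesically convex on $L^2(X;Y)$, and $\TV(u)=\int|du|$ for $u\in W^{1,2}(X;Y)$.
\end{prop}
\begin{proof}
Lower semicontinuity holds by a diagonal argument. If $u_0,u_1$ are Sobolev, then so is $u_s=(1-s)u_0+su_1$, being a Lipschitz function of the pair. By \eqref{eq:busemann}, Minkowski's inequality and Proposition~\ref{prop:density},
\begin{equation}\label{eq:convex}
|du_s|\le(1-s)|du_0|+s|du_1| .
\end{equation}
Convexity of $\TV$ follows by passing to the limit along approximating sequences.

Let $u_i\to u$ be Sobolev maps with $\int|du_i|$ bounded. For fixed $s$ we have $\cB_su_i\to\cB_su$, and $|d\cB_su_i|\le P_s^k|du_i|$ is uniformly bounded. Lemma~\ref{lem:lsc} gives $\int|d\cB_su|\le e^{Cs}\liminf_i\int|du_i|$. If $u$ is Sobolev, then $|d\cB_su|$ is bounded in $L^2$ as $s\to0$. A second application of Lemma~\ref{lem:lsc} gives $\int|du|\le\liminf_i\int|du_i|$.
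\end{proof}

\begin{prop}\label{prop:exist}
For $f\in L^2(X;Y)$, the functional $\cE$ has a unique minimizer $u$, and every minimizing sequence converges to $u$ in $L^2$. The map $u$ takes values in every closed convex set that contains the values of $f$, and depends continuously on $f\in L^2(X;Y)$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:TV} and \eqref{eq:cat},
\[
\cE(u_s)\le(1-s)\cE(u_0)+s\,\cE(u_1)-\tfrac12s(1-s)\int\lambda\,d_Y^2(u_0,u_1).
\]
So minimizing sequences are Cauchy, and they converge to the unique minimizer. Projection onto a closed convex set containing the values of $f$ increases neither term of $\cE$, so it fixes $u$.

If $f_i\to f$, the corresponding minimizers are bounded in $L^2$, by comparison with a constant map. The fidelity terms converge uniformly on bounded subsets of $L^2$. Hence these minimizers form a minimizing sequence for the datum $f$.
\end{proof}

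This proves Theorem~\ref{thm:main}(a).

\section{Regularity for an approximate problem}\label{sec:approx}

\subsection{The regularized functional}
Let $f$ be Lipschitz. By Proposition~\ref{prop:exist} we may replace $Y$ by the closed convex hull of $f(X)$. Thus $Y$ is separable and has finite diameter $\Theta$. For $0<\eps<1$ consider the regularization used in \cite{CMP},
\[
\cE_\eps(v):=\int\sqrt{\eps^2+|dv|^2}+\frac\eps2\int|dv|^2+\frac12\int\lambda\,d_Y^2(v,f),\qquad v\in W^{1,2}(X;Y).
\]
By \eqref{eq:convex} and \eqref{eq:cat} its minimizing sequences are Cauchy in $L^2$. By Lemma~\ref{lem:lsc} it has a minimizer $u_\eps$.

In this section and in Section~\ref{sec:sub}, we fix $\eps$, write $u=u_\eps$, and allow constants to depend on $\eps$. Let $\Lambda$ be as in Lemma~\ref{lem:Lambda} and put
\[
r=|du|,\qquad\alpha=(\eps^2+r^2)^{-1/2},\qquad a=\alpha+\eps,\qquad b=ar .
\]
We shall use two elementary inequalities:
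\begin{equation}\label{eq:elem}
\begin{gathered}
(b(x)-b(y))(r(x)-r(y))\ge\eps\,(r(x)-r(y))^2,\\
|a(y)-a(x)|\,r(y)\le\alpha(x)\,|r(y)-r(x)| .
\end{gathered}
\end{equation}
The first holds because $\alpha r$ is an increasing function of $r$. For the second, write
\[
\alpha(x)\big(r(y)-r(x)\big)=\big(\alpha(x)-\alpha(y)\big)r(y)+\big((\alpha r)(y)-(\alpha r)(x)\big).
\]
Both terms on the right have the sign of $r(y)-r(x)$, since $\alpha$ is a decreasing function of $r$.

\begin{lemma}\label{lem:VI}
For $z\in Y$ put $\beta(x,z)=\frac12\big[d_Y^2(u(x),z)+d_Y^2(u(x),f(x))-d_Y^2(f(x),z)\big]$. For every nonnegative $\eta\in W^{1,2}(X)\cap L^\infty(X)$,
\begin{equation}\label{eq:VI}
\int a\,\nabla\eta\cdot\Lambda(\cdot,z)+\int\eta\,ar^2+\int\eta\,\lambda\,\beta(\cdot,z)\le0 .
\end{equation}
\end{lemma}
\begin{proof}
Replacing $\eta$ by $P_\delta\eta$ and letting $\delta\to0$, we may assume that $\eta$ is Lipschitz. For small $s>0$ put $\theta=1-s\eta$ and $v=\theta u+(1-\theta)z$. This is a Lipschitz function of $(u,\theta)$, so it is Sobolev. Comparison with a Euclidean triangle with vertex $z$ gives
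\[
d_v^2(x,y)\le\theta(x)\theta(y)\,d_u^2(x,y)+\big(\theta(x)-\theta(y)\big)\big((\theta\rho_z^2)(x)-(\theta\rho_z^2)(y)\big).
\]
Multiply by $p_t/2t$, integrate in $y$, and let $t\to0$. In the first term $\theta(y)$ may be replaced by $\theta(x)$. Indeed $d_u\le\Theta$, so H\"older's inequality and \eqref{eq:moment} give
\[
\iint p_t\,\dX\,d_u^2\le C\Big(\iint p_t\dX^4\Big)^{1/4}\Big(\iint p_td_u^2\Big)^{3/4}\le Ct^{5/4}.
\]
By Proposition~\ref{prop:density} and \eqref{eq:polar},
\[
|dv|^2\le\theta^2r^2+\nabla\theta\cdot\nabla(\theta\rho_z^2)\le r^2-2s\big(\eta r^2+\nabla\eta\cdot\Lambda(\cdot,z)\big)+Cs^2(1+r^2).
\]
By \eqref{eq:cat}, $\frac12d_Y^2(v,f)\le\frac12d_Y^2(u,f)-s\eta\,\beta(\cdot,z)+Cs^2$. The function $e\mapsto\sqrt{\eps^2+e}+\eps e/2$ is concave, with derivative $a/2>0$ at $e=r^2$. Insert these bounds in $0\le\cE_\eps(v)-\cE_\eps(u)$, divide by $s$, and let $s\to0$.
\end{proof}

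\subsection{A two-point inequality}
Define
\[
\cS:=\lambda\,(r-|df|)-\Theta|\nabla\lambda|+kb .
\]
Note that $|\cS|\le C(1+r)$.

\begin{prop}\label{prop:twopoint}
For every Lipschitz $\psi\ge0$, as $t\to0$,
\begin{equation}\label{eq:twopoint}
\frac12\int a\,\nabla\psi\cdot\nabla e_t[u]+\eps\int\psi\,e_t[r]+\int\psi\,r\cS\le e^{Ct}\int\alpha|\nabla\psi|\sqrt{e_t[r]\,e_t[u]}+o(1).
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1. The gradient of $e_t[u]$.} The function $t\,e_t[u]$ is the integral in $y$ of the functions $p_t(\cdot,y)\frac12d_Y^2(u,u(y))$, which are bounded in $W^{1,2}(X)\cap L^\infty(X)$. So it lies in this space. The Leibniz rule, and \eqref{eq:ibp} with $g=\frac12d_Y^2(u,u(x))$, give
\begin{equation}\label{eq:grad}
t\,\nabla e_t[u](x)=\int\big[p_t(x,y)\Lambda(x,u(y))+h_t(x,y)\Lambda(y,u(x))\big]\,d\m(y).
\end{equation}

\emph{Step 2. Testing.} Put $\Psi(x,y)=\psi(x)+\psi(y)$. For each $y$ apply \eqref{eq:VI} with $z=u(y)$ and $\eta=\Psi(\cdot,y)\,p_t(\cdot,y)$, and integrate in $y$:
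\begin{multline*}
\iint a(x)\,p_t\,\nabla\psi(x)\cdot\Lambda(x,u(y))+\iint a(x)\,\Psi\,\nabla_xp_t\cdot\Lambda(x,u(y))\\
+\iint\Psi\,p_t\,b(x)r(x)+\iint\Psi\,p_t\,\lambda(x)\beta(x,u(y))\le0 .
\end{multline*}
For fixed $x$, apply Lemma~\ref{lem:trace} to the function $\Psi(x,\cdot)$. It bounds the second integral from below by
\[
-\iint\Psi\,p_t^k\,b(x)r(y)+\iint a(x)\,\Lambda(x,u(y))\cdot h_t(x,y)\nabla\psi(y).
\]
Exchanging $x$ and $y$ and using \eqref{eq:hbound}, the last term equals $\iint a(y)\,\nabla\psi(x)\cdot h_t(x,y)\Lambda(y,u(x))$. In view of \eqref{eq:grad}, division by $2t$ gives
\[
\frac12\int a\,\nabla\psi\cdot\nabla e_t[u]+T_1+T_2+T_3+T_4\le0,
\]
where
\begin{align*}
T_1&=\frac1{2t}\iint\big(a(y)-a(x)\big)\nabla\psi(x)\cdot h_t(x,y)\Lambda(y,u(x)),\\
T_2&=\frac1{2t}\iint\Psi\,p_t\,b(x)\big(r(x)-r(y)\big),\\
T_3&=\frac1{2t}\iint\Psi\,(p_t-p_t^k)\,b(x)r(y),\\
T_4&=\frac1{2t}\iint\Psi\,p_t\,\lambda(x)\,\beta(x,u(y)).
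\end{align*}

\emph{Step 3. Estimates.} By \eqref{eq:hbound}, \eqref{eq:Lambda} and \eqref{eq:elem},
\[
|T_1|\le\frac{e^{Ct}}{2t}\iint p_t\,\alpha(x)|\nabla\psi(x)|\,|r(x)-r(y)|\,d_u\le e^{Ct}\int\alpha|\nabla\psi|\sqrt{e_t[r]\,e_t[u]}.
\]
By symmetry and \eqref{eq:elem},
\[
T_2=\frac1{2t}\iint\psi(x)\,p_t\,(b(x)-b(y))(r(x)-r(y))\ge\eps\int\psi\,e_t[r].
\]
Since $b,r\in L^2$, \eqref{eq:duhamel} gives $T_3\to\int\psi\,kbr$. For the last term, symmetry gives
\[
T_4=\frac1{2t}\iint\psi(x)\,p_t\Big[\lambda(x)\big(\beta(x,u(y))+\beta(y,u(x))\big)+\big(\lambda(y)-\lambda(x)\big)\beta(y,u(x))\Big].
\]
By \eqref{eq:resh} we have $\beta(x,u(y))+\beta(y,u(x))\ge d_u^2-d_ud_f$. By the triangle inequality, $|\beta(y,u(x))|\le d_u\,d_Y(u(y),f(y))\le\Theta\,d_u$. Proposition~\ref{prop:density} and \eqref{eq:CS} now give
\[
\liminf_{t\to0}T_4\ge\int\psi\,r\big(\lambda(r-|df|)-\Theta|\nabla\lambda|\big).
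\]
Adding the four estimates proves \eqref{eq:twopoint}.
\end{proof}

\subsection{Sobolev regularity and higher integrability of the density}

\begin{cor}\label{cor:r}
$r\in W^{1,2}(X)\cap L^4(X)$.
\end{cor}
\begin{proof}
With $\psi=1$, \eqref{eq:twopoint} shows that $\int e_t[r]$ stays bounded as $t\to0$. Hence $r\in W^{1,2}(X)$. Put $r_j=\min\{r,j\}$ and apply \eqref{eq:VI} with $\eta=r_j^2$ and any $z$. We have $\eps\le a\le C$, $|\Lambda|\le\Theta r$, $|\beta|\le\Theta^2$ and $r\nabla r_j=r_j\nabla r_j$. Therefore
\[
\eps\int r_j^4\le C\int r_j^2\,|\nabla r|+C\int r^2 .
\]
Young's inequality bounds $\int r_j^4$ independently of $j$.
\end{proof}

\section{Lipschitz regularity}\label{sec:lip}

\subsection{A Bochner inequality for the density}\label{sec:sub}

\begin{prop}\label{prop:bochner}
We have $r^2\in W^{1,2}(X)$, and for every nonnegative $\psi\in W^{1,2}(X)$,
\begin{equation}\label{eq:bochner}
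\eps\int r\,\nabla\psi\cdot\nabla r+\int\psi\,r\cS\le\int\alpha r\,\big(|\nabla\psi||\nabla r|-\nabla\psi\cdot\nabla r\big).
\end{equation}
\end{prop}
\begin{proof}
First let $0\le\psi\in\cD$. By Corollary~\ref{cor:r} and Proposition~\ref{prop:density}, $a\in W^{1,2}\cap L^\infty$ and $e_t[u]\rightharpoonup r^2$ in $L^2$. Hence
\[
\int a\,\nabla\psi\cdot\nabla e_t[u]=-\int e_t[u]\,\big(a\Delta\psi+\nabla\alpha\cdot\nabla\psi\big)\to-\eps\int r^2\Delta\psi-\int r^2\big(\alpha\Delta\psi+\nabla\alpha\cdot\nabla\psi\big).
\]
The function $\alpha r^2$ is a Lipschitz function of $r$, and $\nabla(\alpha r^2)=r^2\nabla\alpha+2\alpha r\nabla r$. So the last term, with its sign, equals $2\int\alpha r\,\nabla\psi\cdot\nabla r$. By \eqref{eq:CS}, the right-hand side of \eqref{eq:twopoint} tends to $\int\alpha r|\nabla\psi||\nabla r|$. Dropping the nonnegative term $\eps\int\psi\,e_t[r]$, we obtain
\begin{equation}\label{eq:bochner0}
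-\frac\eps2\int r^2\Delta\psi+\int\psi\,r\cS\le\int\alpha r\,\big(|\nabla\psi||\nabla r|-\nabla\psi\cdot\nabla r\big).
\end{equation}

Take $\psi=P_{2s}(r^2)$. Since $\alpha r\le1$ and $r\cS\in L^2$, this gives
\[
\frac\eps2\|\nabla P_s(r^2)\|_2^2\le\|r^2\|_2\|r\cS\|_2+2\|\nabla r\|_2\|\nabla P_s(r^2)\|_2 .
\]
Thus $P_s(r^2)$ is bounded in $W^{1,2}$ as $s\to0$. So $r^2\in W^{1,2}(X)$, and $\nabla(r^2)=2r\nabla r$ by locality. Now \eqref{eq:bochner0} is \eqref{eq:bochner} for $\psi\in\cD$. All terms of \eqref{eq:bochner} are continuous in $\psi\in W^{1,2}$, and approximation by $P_s\psi$ completes the proof.
\end{proof}

\subsection{Uniform bounds and passage to the limit}\label{sec:limit}
The next result is the weighted form of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:weighted}
Let $k$ be as in \textup{(X4)}, let $\lambda>0$ be a Lipschitz function, and let $2\le q\le\infty$. Let $f\in W^{1,2}(X;Y)$ have $|df|\in L^q$ and range of diameter at most $\Theta$. We allow $\Theta=\infty$ if $\lambda$ is constant, and then read $\Theta|\nabla\lambda|$ as $0$. The minimizer $u$ of $\cE$ lies in $W^{1,2}(X;Y)$, and
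\[
\|du\|_{L^q(\lambda\m)}\le\|\Gamma\|_{L^q(\lambda\m)},\qquad\Gamma:=\Big(|df|+\frac{\Theta|\nabla\lambda|-k}{\lambda}\Big)_+ .
\]
\end{thm}
\begin{proof}
\emph{Step 1. Bounds for the approximations.} Assume that $f$ is Lipschitz, and let $r=|du_\eps|$. Let $\phi\ge0$ be Lipschitz and nondecreasing, and take $\psi=\phi(r)$ in \eqref{eq:bochner}. The right-hand side vanishes and the first term is nonnegative, so $\int\phi(r)\,r\cS\le0$. Since $|br-r|\le\eps(1+r^2)$, with $c=\|k/\lambda\|_\infty$ we find
\begin{equation}\label{eq:phi}
\int\phi(r)\,\big[r^2-\Gamma r-c\eps(1+r^2)\big]\,\lambda\le0 .
\end{equation}
For $c\eps<1$, let $L_\eps$ be the largest root of $s^2-\|\Gamma\|_\infty s-c\eps(1+s^2)$. The choice $\phi(s)=(s-L_\eps)_+$ gives $r\le L_\eps$, and $L_\eps\to\|\Gamma\|_\infty$ as $\eps\to0$.

For $q<\infty$, choose $\phi(s)=(s+\delta)^{q-2}$ on $[0,L_\eps]$ and let $\delta\to0$. Then \eqref{eq:phi} gives $\int\lambda r^q\le\int\lambda\Gamma r^{q-1}+O(\eps)$. By H\"older's inequality, for all $2\le q\le\infty$,
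\[
\limsup_{\eps\to0}\|du_\eps\|_{L^q(\lambda\m)}\le\|\Gamma\|_{L^q(\lambda\m)} .
\]

\emph{Step 2. The limit $\eps\to0$.} For $v\in W^{1,2}(X;Y)$ we have $\cE(u_\eps)\le\cE_\eps(u_\eps)\le\cE_\eps(v)\to\cE(v)$. By the definition of $\TV$, the infimum of $\cE$ over Sobolev maps is its minimum. So $(u_\eps)$ is a minimizing sequence, and $u_\eps\to u$ by Proposition~\ref{prop:exist}. Lemma~\ref{lem:lsc} proves the theorem for Lipschitz $f$, and in particular for $q=\infty$.

\emph{Step 3. Sobolev data.} Let $q<\infty$ and apply the result to $\cB_sf$. This map is Lipschitz and takes values in the closed convex hull of the range of $f$. Moreover $|d\cB_sf|\le e^{Cs}P_s|df|$, and the right-hand side tends to $|df|$ in $L^q$. Let $s\to0$, using Lemma~\ref{lem:moll}, Proposition~\ref{prop:exist} and Lemma~\ref{lem:lsc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b), (c)}]
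Apply Theorem~\ref{thm:weighted} with constant $\lambda$ and $k\equiv K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flow}]
Let $J_\tau f$ be the minimizer of $\cE$ with $\lambda=1/\tau$. By Proposition~\ref{prop:TV} and \cite[Theorem 1.13]{May}, the flow is the $L^2$ limit $u_t=\lim_j(J_{t/j})^jf$. Iterating \eqref{eq:main} gives $\|d(J_{t/j})^jf\|_\infty\le(\|df\|_\infty-Kt)_+$, and Lemma~\ref{lem:lsc} applies.
\end{proof}

\subsection{Non-convex boundaries and local estimates}
As in \cite{Por,CMP}, we weight the density by a function adapted to the boundary. We insert the weight through a conformal change that makes the boundary convex, a device due to Wang \cite{Wang}.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $g$ be the metric of $M$, $n=\dim M$, and $\nu$ the outer unit normal.

\emph{Step 1. A change that preserves $\cE$.} For a smooth function $\varphi>0$ put
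\[
g'=\varphi^{-2}g,\qquad\m'=\varphi^{-1}\vol_g=e^{-V}\vol_{g'},\qquad V=-(n-1)\log\varphi,\qquad\lambda'=\lambda\varphi .
\]
Then $|dv|'=\varphi|dv|$, so $|dv|'\,\m'=|dv|\vol_g$ and $\lambda'\m'=\lambda\vol_g$. The functional $\cE$ is therefore unchanged. The standard conformal formulas give
\begin{align*}
\Ric'+\nabla'^2V&=\Ric+\frac{\Delta\varphi\,g-\nabla^2\varphi}{\varphi}-(n-1)\frac{d\varphi\otimes d\varphi}{\varphi^2},\\
\mathrm{II}'&=\varphi^{-1}\big(\mathrm{II}-\partial_\nu(\log\varphi)\,g\big),
\end{align*}
with the convention that convexity means $\mathrm{II}\ge0$.

Choose $c$ with $\mathrm{II}\ge-cg$, and a smooth $\varphi_0>0$ equal to $\exp(c\operatorname{dist}(\cdot,\partial M))$ near $\partial M$. Choose a smooth cut-off $\zeta$ with compact support in $U$, such that $0\le\zeta\le1$, $\zeta=1$ on $U'$ and $\partial_\nu\zeta=0$ on $\partial M$. For $0<\delta<1$ let $\varphi=\varphi_0(\zeta^2+\delta)$. Then $\mathrm{II}'\ge0$, and
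\[
\varphi+|\nabla\varphi|+|\nabla^2\varphi|+|\nabla\varphi|^2/\varphi\le C
\]
with $C$ independent of $\delta$. Hence $\Ric'+\nabla'^2V\ge-C\varphi^{-1}g=-C\varphi\,g'$. By Remark~\ref{rem:weighted}, the preceding sections apply to $(M,g',\m')$ with $k=-C\varphi$. In particular $\cE$ has a unique minimizer. We have $-k/\lambda'=C/\lambda$ and $|\nabla'\lambda'|_{g'}/\lambda'=|\nabla\varphi|$. So if $f\in W^{1,2}(M;Y)$ and $|df|\in L^q(M)$, Theorem~\ref{thm:weighted} gives
\[
\big\|\varphi|du|\big\|_{L^q(M)}\le\big\|\varphi|df|\big\|_{L^q(M)}+C(\Theta+\lambda^{-1}).
\]
Letting $\delta\to0$, we obtain
\begin{equation}\label{eq:local}
\|du\|_{L^q(U')}\le C\big(\|df\|_{L^q(\supp\zeta)}+\Theta+\lambda^{-1}\big).
\end{equation}

\emph{Step 2. Data that are regular only in $U$.} We may assume that $Y$ has diameter $\Theta$ and that $|df|\in L^q(U)$; otherwise it suffices to treat $q=2$. Let $\chi\colon M\to[0,1]$ be Lipschitz, compactly supported in $U$, and equal to $1$ near $\supp\zeta$. Put $f_s=(1-\chi)\cB_sf+\chi f$, where $\cB_s$ is formed with any fixed one of the structures from Step 1. Then $f_s\in W^{1,2}(M;Y)$, $|df_s|\in L^q(M)$, $f_s=f$ near $\supp\zeta$, and $f_s\to f$ in $L^2$. Apply \eqref{eq:local} to $f_s$ and let $s\to0$, using Proposition~\ref{prop:exist} and Lemma~\ref{lem:lsc} on $U'$.
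\end{proof}

\section{Optimality of the hypotheses}\label{sec:sharp}

Parts (a) and (b) of Theorem~\ref{thm:sharp} follow from the behaviour of minimizers as $\lambda\to\infty$. For a smooth map $f$ between Riemannian manifolds and an orthonormal frame $\{e_i\}$, write $\mathcal R(f)=\sum_{i,j}\operatorname{Sec}(df\,e_i,df\,e_j)\,|df\,e_i\wedge df\,e_j|^2$.

\begin{lemma}\label{lem:necessary}
Let $M$ be a compact Riemannian manifold, $Y$ a complete Riemannian manifold, and $f\colon M\to Y$ a Lipschitz map with $L=\|df\|_\infty>0$. Suppose that $f$ is smooth with $|df|=L$ on an open subset $U$ of the interior of $M$. Suppose also that, along a sequence $\lambda\to\infty$, there are Lipschitz minimizers $u_\lambda$ of $\cE$ with $|du_\lambda|\le L-K/\lambda$. Then
\[
|\nabla df|^2+\Ric(df,df)-\mathcal R(f)\ge KL^2\qquad\text{on }U.
\]
\end{lemma}
\begin{proof}
Embed $Y$ isometrically in $\R^\ell$. Comparison with $f$ gives
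\[
\frac\lambda2\int d_Y^2(u_\lambda,f)\le\int|df|-\int|du_\lambda| .
\]
Since the maps $u_\lambda$ are uniformly Lipschitz, $u_\lambda\to f$ uniformly and $du_\lambda\rightharpoonup df$. By lower semicontinuity of the norm, $\lambda\int d_Y^2(u_\lambda,f)\to0$. On $U$ we have $|du_\lambda|\le|df|+o(1)$, so $du_\lambda\to df$ strongly in $L^2(U)$.

Let $\xi\in C_c^\infty(U;\R^\ell)$, and let $W_\lambda$ and $W$ be its tangential parts along $u_\lambda$ and $f$. Then $W_\lambda\to W$ in $W^{1,2}$. The variations $\exp_{u_\lambda}(\pm sW_\lambda)$ give
\[
\Big|\int_{\{du_\lambda\ne0\}}\frac{du_\lambda}{|du_\lambda|}\cdot dW_\lambda-\lambda\int\exp_{u_\lambda}^{-1}f\cdot\xi\Big|\le\int_{\{du_\lambda=0\}}|dW_\lambda|\to0 .
\]
The first integral tends to $L^{-1}\int df\cdot dW=-L^{-1}\int\tau(f)\cdot\xi$, where $\tau(f)$ is the tension field. Moreover $\exp_{u_\lambda}^{-1}f=f-u_\lambda+O(d_Y^2(u_\lambda,f))$. It follows that $\lambda(u_\lambda-f)\to\tau(f)/L$ in the sense of distributions on $U$.

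On $U$ we have $\lambda\,df\cdot d(u_\lambda-f)\le\lambda(L|du_\lambda|-L^2)\le-KL$. In the limit, $\langle df,\nabla\tau(f)\rangle\le-KL^2$. The claim now follows from the Bochner formula \cite{ES},
\[
0=\tfrac12\Delta|df|^2=|\nabla df|^2+\langle df,\nabla\tau(f)\rangle+\Ric(df,df)-\mathcal R(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) Let $v$ be a unit vector at an interior point $x_0$. On a small convex ball $U$ around $x_0$, let $f$ be the signed distance to a small piece of the hypersurface $\exp_{x_0}(v^\perp)$. Then $|\nabla f|=1$ on $U$, $\nabla f(x_0)=\pm v$ and $\nabla^2f(x_0)=0$. Extend $f$ to a $1$-Lipschitz function on $M$. Lemma~\ref{lem:necessary} gives $\Ric(v,v)\ge K$.

(b) Let $v_1,v_2\in T_zY$ be orthonormal with sectional curvature $\kappa>0$, and put $\Phi(s_1,s_2)=\exp_z(s_1v_1+s_2v_2)$. Then $\nabla d\Phi(0)=0$, and the pull-back metric satisfies $\sigma_{ij}=\delta_{ij}+O(|s|^2)$. We look for $f_0(x)=\Phi(w(x),x_2)$ with $|df_0|^2=2$, that is,
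\[
\sigma_{11}|\nabla w|^2+2\sigma_{12}\,\partial_2w+\sigma_{22}=2,\qquad w(0,x_2)=0,\qquad\partial_1w(0)=1,
\]
where $\sigma_{ij}$ is evaluated at $(w,x_2)$. This first-order problem is non-characteristic, so it has a smooth solution near $0$. The initial condition gives $\partial_2w(0)=\partial_{22}w(0)=0$, and differentiating the equation at $0$ gives $\nabla\partial_1w(0)=0$. Thus $\nabla df_0(0)=0$ and $\mathcal R(f_0)(0)=2\kappa$.

For small $\delta$, the map $f(x)=f_0(\delta x)$ is defined on the closed unit disc. It has constant $|df|$, and $|\nabla df|^2-\mathcal R(f)<0$ at the origin. By Lemma~\ref{lem:necessary} with $K=0$, minimizers with $\|du\|_\infty\le\|df\|_\infty$ cannot exist along a sequence $\lambda\to\infty$.

(c) The mechanism is the one known for total variation with a non-smooth weight \cite{Jal}. Give $[-1,1]\times\mathbb S^1$ the metric $ds^2+e^{2|s|}d\vartheta^2$. Let $\zeta\colon[-1,1]\to[0,1]$ be smooth, equal to $1$ near $0$, with $\zeta(\pm1)=0$. The field $Z=\zeta(s)\partial_s$ has $|Z|\le1$, vanishes on the boundary, and has $\dive Z=\zeta'+\zeta\sgn s$. Put
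\[
u=\frac{\sgn s}{\lambda},\qquad f=u-\frac{\dive Z}\lambda=\frac{(1-\zeta)\sgn s-\zeta'}{\lambda}.
\]
The function $f$ is smooth. For every $v\in L^2$ we have $\TV(v)\ge-\int v\dive Z=-\lambda\int v(u-f)$. Equality holds for $v=u$, both sides being $4\pi/\lambda$. Therefore $\cE(v)-\cE(u)\ge\frac\lambda2\int(v-u)^2$. So $u$ is the minimizer, and it jumps along $\{s=0\}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Amb} L. Ambrosio, \emph{Metric space valued functions of bounded variation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 17 (1990).

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014).

\bibitem{Bac} M. Ba\v c\'ak, \emph{Convex Analysis and Optimization in Hadamard Spaces}, De Gruyter, 2014.

\bibitem{BV} L. Benatti, I. Y. Violo, \emph{Second-order estimates for the $p$-Laplacian in RCD spaces}, arXiv:2401.09982.

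\bibitem{Bra} M. Braun, \emph{Heat flow on $1$-forms under lower Ricci bounds. Functional inequalities, spectral theory, and heat kernel}, J. Funct. Anal. 283 (2022); arXiv:2010.01849.

\bibitem{BH} M. Bridson, A. Haefliger, \emph{Metric Spaces of Non-positive Curvature}, Springer, 1999.

\bibitem{BS} E. Bru\`e, D. Semola, \emph{Constancy of the dimension for $\RCD(K,N)$ spaces via regularity of Lagrangian flows}, Comm. Pure Appl. Math. 73 (2020).

\bibitem{CMP} E. Cabezas-Rivas, S. Moll, V. Pallard\'o-Juli\`a, \emph{Lipschitz regularity for manifold-constrained ROF elliptic systems}, arXiv:2411.19166.

\bibitem{CCN} V. Caselles, A. Chambolle, M. Novaga, \emph{Regularity for solutions of the total variation denoising problem}, Rev. Mat. Iberoam. 27 (2011).

\bibitem{CL} A. Chambolle, M. \L asica, \emph{Inclusion and estimates for the jumps of minimizers in variational denoising}, arXiv:2312.01900.

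\bibitem{ES} J. Eells, J. H. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. 86 (1964).

\bibitem{EN} K.-J. Engel, R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{Gen} L. Gennaioli, \emph{Lipschitz continuity of harmonic maps between $\RCD(K,N)$ spaces and $\CAT(\kappa)$ spaces}, arXiv:2607.27010.

\bibitem{GLM} L. Giacomelli, M. \L asica, S. Moll, \emph{Regular $1$-harmonic flow}, Calc. Var. Partial Differential Equations 58 (2019).

\bibitem{Gig18} N. Gigli, \emph{Nonsmooth differential geometry}, Mem. Amer. Math. Soc. 251 (2018).

\bibitem{Gig23} N. Gigli, \emph{On the regularity of harmonic maps from $\RCD(K,N)$ to $\CAT(0)$ spaces and related results}, Ars Inven. Anal. (2023).

\bibitem{GT} N. Gigli, A. Tyulenev, \emph{Korevaar--Schoen's energy on strongly rectifiable spaces}, Calc. Var. Partial Differential Equations 60 (2021).

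\bibitem{HK} P. Haj\l asz, P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000).

\bibitem{Han} B.-X. Han, \emph{Measure rigidity of synthetic lower Ricci curvature bound on Riemannian manifolds}, Adv. Math. 373 (2020).

\bibitem{HW} B.-X. Han, Z. Wang, \emph{Lipschitz regularity of Sobolev maps from $\RCD(K,N)$ spaces to $\CAT(0)$ spaces}, arXiv:2610.39644.

\bibitem{HZZ} B.-X. Han, H.-C. Zhang, X.-P. Zhu, \emph{Lipschitz regularity of harmonic map heat flows from $\RCD$ spaces into $\CAT(0)$ spaces}, arXiv:2608.03442.

\bibitem{Hsu} E. P. Hsu, \emph{Multiplicative functional for the heat equation on manifolds with boundary}, Michigan Math. J. 50 (2002).

\bibitem{Jal} K. Jalalzai, \emph{Discontinuities of the minimizers of the weighted or anisotropic total variation for image reconstruction}, preprint, 2014.

\bibitem{JLZ} R. Jiang, H. Li, H.-C. Zhang, \emph{Heat kernel bounds on metric measure spaces and some applications}, Potential Anal. 44 (2016).

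\bibitem{Jost} J. Jost, \emph{Equilibrium maps between metric spaces}, Calc. Var. Partial Differential Equations 2 (1994).

\bibitem{KS} N. Korevaar, R. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. 1 (1993).

\bibitem{LM} Z. Lin, H.-G. M\"uller, \emph{Total variation regularized Fr\'echet regression for metric-space valued data}, arXiv:1904.09647.

\bibitem{May} U. F. Mayer, \emph{Gradient flows on nonpositively curved metric spaces and harmonic maps}, Comm. Anal. Geom. 6 (1998).

\bibitem{Mer} G. Mercier, \emph{Continuity results for TV-minimizers}, arXiv:1605.09655.

\bibitem{MS} A. Mondino, D. Semola, \emph{Lipschitz continuity and Bochner--Eells--Sampson inequality for harmonic maps from $\RCD(K,N)$ spaces to $\CAT(0)$ spaces}, arXiv:2202.01590.

\bibitem{Por} A. Porretta, \emph{On the regularity of the total variation minimizers}, arXiv:1909.01695.

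\bibitem{Raj} T. Rajala, \emph{Local Poincar\'e inequalities from stable curvature conditions on metric spaces}, Calc. Var. Partial Differential Equations 44 (2012).

\bibitem{Res} Yu. G. Reshetnyak, \emph{Sobolev-type classes of functions with values in a metric space}, Siberian Math. J. 38 (1997).

\bibitem{ROF} L. Rudin, S. Osher, E. Fatemi, \emph{Nonlinear total variation based noise removal algorithms}, Phys. D 60 (1992).

\bibitem{SV} S. Schulz, I. Y. Violo, \emph{Regularity for quasilinear elliptic equations in metric measure spaces}, arXiv:2510.27564.

\bibitem{Shi} I. Shigekawa, \emph{Semigroup domination on a Riemannian manifold with boundary}, Acta Appl. Math. 63 (2000).

\bibitem{Stu03} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338 (2003).

\bibitem{Stu05} K.-T. Sturm, \emph{A semigroup approach to harmonic maps}, Potential Anal. 23 (2005).

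\bibitem{Wang} F.-Y. Wang, \emph{Estimates of the first Neumann eigenvalue and the log-Sobolev constant on non-convex manifolds}, Math. Nachr. 280 (2007).

\bibitem{WDS} A. Weinmann, L. Demaret, M. Storath, \emph{Total variation regularization for manifold-valued data}, SIAM J. Imaging Sci. 7 (2014).

\bibitem{ZZ} H.-C. Zhang, X.-P. Zhu, \emph{Lipschitz continuity of harmonic maps between Alexandrov spaces}, Invent. Math. 211 (2018).

\end{thebibliography}

\end{document}
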